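# On Gurvits' conjecture for the inner product of real stable polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurvits conjectured that the Fischer inner product of two homogeneous real stable polynomials of degree $n$ in $m$ variables, with non-negative coefficients, is at least $n!/m^n$ times the product of their capacities. The conjecture extends the van der Waerden inequality for permanents and mixed discriminants. We prove it for $n\ge\gamma m^{20}$, where $\gamma$ is an absolute constant, and for $m\le 3$ in every degree. For arbitrary $m$ and $n$ we prove it up to a factor of $2\sqrt m$. As a corollary, the van der Waerden bound holds for the quantum permanent of every doubly stochastic sum of three product states.

## 1. Introduction and main results

**(1.1) Stable polynomials and capacity.** A real polynomial is *stable* if it does not vanish when all its variables have positive imaginary parts. Let $\mathcal H(m,n)$ be the set of stable homogeneous polynomials $p(x)=\sum_\kappa p_\kappa x^\kappa$ of degree $n$ in $x_1,\dots,x_m$ with non-negative coefficients. For example, $\det(x_1A_1+\dots+x_mA_m)$ lies in $\mathcal H(m,n)$ if the $n\times n$ matrices $A_k$ are positive semidefinite and their sum is invertible.

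The *Fischer inner product* of two polynomials and the *capacity* at a non-negative vector $\beta$ are
$$\langle p,q\rangle=\sum_\kappa \kappa!\,p_\kappa q_\kappa=\big(p(\partial)q\big)(0)\qquad\text{and}\qquad \operatorname{Cap}_\beta(p)=\inf_{x>0}\frac{p(x)}{x^\beta}.$$
We use multi-index notation, with $0^0=1$. Products, quotients and exponentials of vectors are taken coordinatewise.

**(1.2) The conjecture.** Let $p,q\in\mathcal H(m,n)$ and let $\beta\ge0$ satisfy $\beta_1+\dots+\beta_m=n$. Gurvits [Gu09, Remark 3.10] conjectured that
$$\langle p,q\rangle\ \ge\ \frac{n!}{m^n}\operatorname{Cap}_\beta(p)\operatorname{Cap}_\beta(q).\tag{1.2.1}$$
Gurvits and Leake [GL21, Conjecture 6.1] state the conjecture in the form
$$\langle p,q\rangle\ \ge\ \frac{n!}{n^n}\,\beta^\beta\operatorname{Cap}_\beta(p)\operatorname{Cap}_\beta(q),\tag{1.2.2}$$
which implies (1.2.1) because $\beta^\beta\ge(n/m)^n$. Equality holds in (1.2.2) for $p=(\beta\cdot x)^n$ and $q=(x_1+\dots+x_m)^n$.

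If $p$ is a product of linear forms, then (1.2.2) follows from the van der Waerden inequality for stable polynomials [Gu08]. For general $p$ and $q$, Anari and Oveis Gharan [AO17] proved (1.2.2) with $e^{-n}$ in place of $n!/n^n$, which falls short by a factor of about $\sqrt{2\pi n}$. Their bound holds for non-homogeneous polynomials too, and $e^{-n}$ is optimal there. Refinements for polynomials of bounded individual degrees are given in [GL21].

Our main result establishes the conjecture when the degree is large compared to the number of variables.

**(1.3) Theorem.** *There are absolute constants $\gamma,\gamma'>0$ with the following properties.*

1. *If $n\ge\gamma m^{20}$, then (1.2.1) holds for all $p,q\in\mathcal H(m,n)$ and all $\beta$.*
2. *If $\beta_k\ge\gamma' n^{19/20}$ for all $k$, then (1.2.2) holds for all $p,q\in\mathcal H(m,n)$.*

We have not tried to optimize the exponent 20. In three variables, no condition on the degree is needed.

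**(1.4) Theorem.** *Inequality (1.2.2) holds for $m\le3$, for all $n$ and all $\beta$. More generally, it holds for any $m$ and any $q\in\mathcal H(m,n)$ if $p$ is a product of polynomials $f_i(L_ix)$, where $f_i\in\mathcal H(3,n_i)$ and $L_i$ is a non-negative $3\times m$ matrix.*

The next bound is uniform in the degree. It improves the bound of [AO17] by a factor of order $\sqrt{n/m}$ when $m\le n$.

**(1.5) Theorem.** *For all $m$ and $n$, inequality (1.2.2) holds with its right hand side divided by $2\sqrt m$.*

We do not settle the conjecture in full. For $m\ge4$, inequality (1.2.1) remains open in the range $n<\gamma m^{20}$, and (1.2.2) remains open when some coordinates of $\beta$ are small.

**(1.6) Connections to quantum permanents.** Let $\rho=\sum_{k=1}^mA_k\otimes B_k$, where $A_k,B_k$ are non-zero positive semidefinite Hermitian $n\times n$ matrices. The *quantum permanent* of $\rho$ equals $\langle p,q\rangle$ for
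$$p=\det\sum_k x_kA_k\qquad\text{and}\qquad q=\det\sum_k x_kB_k.$$
One calls $\rho$ *doubly stochastic* if both of its partial traces equal $I$. Gurvits [Gu06, Conjecture 6.1] conjectured that the quantum permanent is then at least $n!/n^n$. The question is listed as open in [GL26].

Normalize so that $\operatorname{tr}A_k=1$, and put $\beta_k=\operatorname{tr}B_k$. Then $p(\beta x)$ and $q(x)$ have value 1 and gradient $\beta$ at $(1,\dots,1)$. By Lemma 2.4(a) below, $\operatorname{Cap}_\beta(p)=\beta^{-\beta}$ and $\operatorname{Cap}_\beta(q)=1$. Hence our theorems give the bound $n!/n^n$ in two cases:

- $\rho$ is a sum of at most three terms;
- every term of $\rho$ has trace at least $\gamma'n^{19/20}$.

For an arbitrary sum of $m$ terms they give $n!/(2\sqrt m\,n^n)$.

**(1.7) Related methods.** We prove Theorem 1.4 by splitting off linear factors from a determinant one at a time. Each step restricts a pencil of quadratic forms to a hyperplane, which is chosen by a fixed point argument. Induction by restriction to hyperplanes was used for upper bounds on mixed discriminants in [Ba16].

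Theorem 1.3 rests on scaling, in the spirit of [GS02], followed by three separate estimates. Lemma 4.4 extends to stable polynomials an argument of Han and Niles-Weed [HN24] for permanents. Lemma 4.5 is a Gaussian approximation of the kind developed in [BH10]. Determinantal formulas of the same shape are known for permanents of dense matrices [Mc14], [Yi26]. Lemma 4.3 treats the case in which the Gaussian approximation degenerates.

Section 2 contains the tools. Theorem 1.4 is proved in Section 3, and Theorems 1.5 and 1.3 in Section 4.

## 2. Preliminaries

Throughout, $C$ and $c$ denote positive absolute constants, and so do the constants implied by $O(\cdot)$. We write $\mathbf 1=(1,\dots,1)$ and $\|z\|=\max_k|z_k|$. For a real symmetric matrix $M$ we write $M[z]=\bar z^TMz$. For a set $S$ of indices we write $\alpha(S)=\sum_{k\in S}\alpha_k$.

**(2.1) Theorem.** *The following results are known.*

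*(a)* (Lieb and Sokal [LS81], see also [Wa11].) *If $f$ and $g$ are stable, then $f(-\partial)g$ is stable or zero. In particular, so is $f(\partial)g$ when $f$ is homogeneous. Substituting a real number for a variable, or taking a limit of polynomials of bounded degree, also gives a stable or zero polynomial.*

*(b)* (Gurvits [Gu08].) *If $F\in\mathcal H(n,n)$, then the coefficient of $t_1\cdots t_n$ in $F$ is at least $(n!/n^n)\operatorname{Cap}_{\mathbf 1}(F)$.*

*(c)* (Anari and Oveis Gharan [AO17].) *If $f$ and $g$ are stable with non-negative coefficients, not necessarily homogeneous, then for every $\alpha\ge0$,*
$$\langle f,g\rangle\ge e^{-\sum_k\alpha_k}\,\alpha^\alpha\operatorname{Cap}_\alpha(f)\operatorname{Cap}_\alpha(g).$$

*(d)* (Helton and Vinnikov [HV07]; Lewis, Parrilo and Ramana [LPR05].) *Let $F(t,s,s')$ be a real form of degree $n$ with $F(1,0,0)=1$, whose roots in $t$ are real for all real $s,s'$. Then $F=\det(tI+sX+s'Y)$ for some real symmetric $n\times n$ matrices $X$ and $Y$.*

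By a *Bernoulli sum* we mean an integer plus a sum of independent $\{0,1\}$-valued random variables. A random variable whose generating function is a Laurent polynomial with only real roots is a Bernoulli sum.

**(2.2) Lemma.** *Let $Z$ be a Bernoulli sum with variance $\sigma^2$, and let $\phi(s)=\ln\mathbf Ee^{sZ}$.*

*(a) We have $|\phi'''|\le\phi''$. Consequently, $\mathbf Ee^{s(Z-\mathbf EZ)}\le e^{5\sigma^2}$ for $|s|\le2$.*

*(b) If $\mathbf EZ$ is an integer, then $\mathbf P(Z=\mathbf EZ)\ge 1/(6+6\sigma)$.*

*Proof.* A summand with tilted mean $b$ contributes $b(1-b)$ to $\phi''$ and $b(1-b)(1-2b)$ to $\phi'''$. Thus $|\phi'''|\le\phi''$ and $\phi''(s)\le e^{|s|}\sigma^2$. Integrating twice gives (a), since $e^2-3<5$.

By Darroch's theorem [Da64], an integer mean is a mode. By Chebyshev's inequality, at most $4\sigma+1$ values carry probability at least $3/4$. This gives (b). $\square$

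**(2.3) From polynomials to random vectors.** Let $P\in\mathcal H(m,n)$ have positive coefficients and satisfy $P(\mathbf 1)=1$. Then $P$ is the generating function of a random vector $X$ with coordinate sum $n$. We denote the mean of $X$ by $\alpha=\nabla P(\mathbf 1)$ and its covariance matrix by $K_P$, and we put $D=\operatorname{diag}(\alpha)$. The Hessian of $\ln P$ at $\mathbf 1$ is $K_P-D$.

For any set $S$, the sum $X(S)$ is a Bernoulli sum, because its generating function is a stable polynomial in one variable.

**(2.4) Lemma.** *In this setting the following holds.*

*(a) For $x\ge0$ we have $x^\alpha\le P(x)\le(\alpha\cdot x/n)^n$. In particular, $P_\kappa\le\prod_k(\alpha_k/\kappa_k)^{\kappa_k}$.*

*(b) We have $K_P\preceq D$, and $|P(z)|^2\le\big((D-K_P)[z]/n\big)^n$ for all $z\in\mathbb C^m$. If all $|z_k|=1$, then $|P(z)|\le e^{-K_P[z]/2}$.*

*(c) The matrix $K_P$ has zero row sums and non-positive off-diagonal entries.*

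*(d) The function $f(z)=\ln P(e^z)$ is holomorphic for $\|z\|<1$. For $\|z\|\le1/2$, its third derivative in directions $v_1,v_2,v_3$ is $O(n\|v_1\|\|v_2\|\|v_3\|)$.*

*Proof.* (a) The lower bound is Jensen's inequality. We have $P(t\mathbf 1+x)=\prod_i(t+\lambda_i)$ with $\lambda_i\ge0$ and $\sum_i\lambda_i=\alpha\cdot x$, so the upper bound follows from the arithmetic-geometric mean inequality. The bound on $P_\kappa$ follows by taking $x=\kappa/\alpha$.

(b) Write $z=x+iy$ with $x,y$ real. By Theorem 2.1(d),
$$P(t\mathbf 1+sx+s'y)=\det(tI+sX_0+s'Y_0)$$
with $X_0,Y_0$ real symmetric. Differentiating the logarithm twice at $(1,0,0)$ gives $\operatorname{tr}X_0^2=(D-K_P)[x]$, and similarly for $Y_0$. So $K_P\preceq D$, and the squared singular values of $X_0+iY_0$ sum to $(D-K_P)[z]$. Since $P(z)=\det(X_0+iY_0)$, the arithmetic-geometric mean inequality gives the bound. If all $|z_k|=1$, then $D[z]=n$, which gives the last claim.

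(c) The row sums vanish because the coordinate sum of $X$ is constant. By stability, $\partial_kP/P$ has non-positive imaginary part when all variables lie in the upper half-plane. It is therefore non-increasing in each variable on the positive orthant. For $l\ne k$, its derivative in $x_l$ at $\mathbf 1$ is the $(k,l)$ entry of $K_P$.

(d) A homogeneous stable polynomial does not vanish when all variables have positive real parts, so $f$ is holomorphic for $\|z\|<1$. There we have $\operatorname{Re}f\le n$, and $f(0)=0$. The Borel–Carathéodory inequality on complex lines gives $|f|\le6n$ for $\|z\|\le3/4$. Cauchy's estimates complete the proof. $\square$

**(2.5) Scaling.** Replacing $p(x)$ by $p\big(x+\varepsilon(x_1+\dots+x_m)\mathbf 1\big)$ preserves stability, makes all coefficients positive and does not decrease capacities. The inner product is continuous in $\varepsilon$. So in all three theorems we may assume that $q$ has positive coefficients, and in Theorems 1.3 and 1.5 that $p$ does too.

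We call $P,Q\in\mathcal H(m,n)$ a *balanced pair with mean $\alpha$* if they have positive coefficients and
$$P(\mathbf 1)=Q(\mathbf 1)=1,\qquad\nabla P(\mathbf 1)=\nabla Q(\mathbf 1)=\alpha.$$
For a balanced pair we define
$$W(P,Q)=\sum_\kappa\frac{\kappa!}{\alpha^\kappa}P_\kappa Q_\kappa\qquad\text{and}\qquad R(P,Q)=\frac{n^n}{n!}W(P,Q).$$

We also put $\psi(a,b)=a\ln(a/b)-a+b\ge0$. Elementary calculus shows that
$$\psi(a,b)\ge a/6\ \text{ if }\ b\le a/2,\qquad\psi(a,b)\ge b/7\ \text{ if }\ a\le b/2.\tag{2.5.1}$$

**(2.6) Lemma.** *Let $p,q\in\mathcal H(m,n)$ have positive coefficients. Then there is a balanced pair $P,Q$ with some mean $\alpha$ such that, for every $\beta\ge0$ with coordinate sum $n$,*
$$\langle p,q\rangle\ \ge\ R(P,Q)\,\exp\Big\{\sum_k\psi(\beta_k,\alpha_k)\Big\}\,\frac{n!}{n^n}\,\beta^\beta\operatorname{Cap}_\beta(p)\operatorname{Cap}_\beta(q).$$

*Proof.* Consider the map $a\mapsto\nabla\ln q(\nabla\ln p(a))$, followed by normalization to coordinate sum 1. It sends the standard simplex continuously into its interior, so by Brouwer's theorem it has a fixed point $a>0$.

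Put $b=\nabla\ln p(a)$. Then $\nabla\ln q(b)$ is a multiple of $a$. It equals $a$, since Euler's identity gives $a\cdot b=n=b\cdot\nabla\ln q(b)$. Hence
$$P(x)=p(ax)/p(a)\qquad\text{and}\qquad Q(x)=q(bx)/q(b)$$
form a balanced pair with mean $\alpha=ab$, and $\langle p,q\rangle=p(a)q(b)W(P,Q)$.

By Lemma 2.4(a) with $x=\beta/\alpha$, the capacities of $P$ and $Q$ at $\beta$ are at most $(\alpha/\beta)^\beta$. Therefore
$$\beta^\beta\operatorname{Cap}_\beta(p)\operatorname{Cap}_\beta(q)=p(a)q(b)\,(\beta/\alpha)^\beta\operatorname{Cap}_\beta(P)\operatorname{Cap}_\beta(Q)\le p(a)q(b)\,(\alpha/\beta)^\beta.$$
Finally, $(\alpha/\beta)^\beta=\exp\{-\sum_k\psi(\beta_k,\alpha_k)\}$, because $\alpha$ and $\beta$ have the same coordinate sum. $\square$

## 3. Proof of Theorem 1.4

A *positive pencil* is a matrix $A(y)=y_1A_1+y_2A_2+y_3A_3$ with real positive definite $A_1,A_2,A_3$.

**(3.1) Lemma.** *Let $A$ be a positive pencil of size $d\ge2$, and let $g\in\mathcal H(3,d)$ have positive coefficients. Then there are a linear form $\ell$ with positive coefficients and a positive pencil $B$ of size $d-1$ such that*
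$$\ell(y)\det B(y)\ge\det A(y)\ \text{ for all } y\ge0\qquad\text{and}\qquad\langle\ell\det B,\,g\rangle\le\langle\det A,\,g\rangle.$$

*Proof.* For $0\le t\le1$, let
$$M_t=A\Big(\frac{1-t}2,\frac{1-t}2,t\Big),\qquad N=A(1,-1,0),\qquad\lambda_t(y)=y_3-t(y_1+y_2+y_3).$$
Then $M_t$ is positive definite, and $A(y)$ is a linear combination of $M_t$ and $N$ whenever $\lambda_t(y)=0$.

Let $\Gamma$ be the set of pairs $(t,u)$, with $u$ in the projective space $\mathbb{RP}^{d-1}$, such that $u$ maximizes $N[u]/M_t[u]$. The set $\Gamma$ is compact, and its fiber over each $t$ is a non-empty projective subspace. Hence $\Gamma$ is connected.

For $(t,u)\in\Gamma$, let $E=(M_tu)^\perp$, and let $B(y)$ be the matrix of the restriction of the quadratic form $A(y)$ to $E$, in an orthonormal basis. Then $B$ is a positive pencil, and
$$h=(\det B)(\partial)\,g$$
is a linear form $h_1y_1+h_2y_2+h_3y_3$ with positive coefficients that depend continuously on $(t,u)$. The function
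$$\frac{h_3}{h_1+h_2+h_3}-t$$
on $\Gamma$ is positive at $t=0$ and negative at $t=1$. We fix a point $(t,u)\in\Gamma$ where it vanishes. Writing $\lambda_t(y)=v\cdot y$, we then have
$$h(v)=0.\tag{3.1.1}$$

Since $u\notin E$, we can extend the basis of $E$ by a multiple of $u$ to a basis of determinant $\pm1$. The vector $Nu$ is a multiple of $M_tu$. So $A(y)u$ is orthogonal to $E$ whenever $\lambda_t(y)=0$. In the new basis, the form $A(y)$ therefore has the matrix
$$\begin{pmatrix}B(y)&\lambda_t(y)\,w\\ \lambda_t(y)\,w^T&\ell(y)\end{pmatrix}$$
for a constant vector $w$ and a linear form $\ell$ with positive coefficients. Thus
$$\det A=\ell\det B-\lambda_t^2\,r,\qquad\text{where}\qquad r(y)=w^T\big(\operatorname{adj}B(y)\big)w.$$
The first inequality of the lemma follows, since $r(y)\ge0$ for $y\ge0$.

Let $k=r(\partial)g$, which is a quadratic form. Then $\langle\lambda_t^2r,g\rangle=2k(v)$, so it remains to show that $k(v)\le0$.

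The polynomial
$$\det\big(B(y)+s\,ww^T\big)=\det B(y)+s\,r(y)$$
is homogeneous and stable in $(y,s)$. Apply it, as a differential operator, to the stable polynomial $s\,g(y)$. By Theorem 2.1(a), the result $s\,h(y)+k(y)$ is stable. Consequently, $\operatorname{Im}\big(k(y)/h(y)\big)\ge0$ whenever all $y_j$ lie in the upper half-plane.

Take $y=v+i\varepsilon\mathbf 1$ with $\varepsilon>0$. By (3.1.1), $h(y)=i\varepsilon h(\mathbf 1)$, and so $\operatorname{Re}k(y)\le0$. Letting $\varepsilon\to0$, we get $k(v)\le0$. $\square$

**(3.2) Proof of Theorem 1.4.** The first statement is a special case of the second.

By Theorem 2.1(d), each $f_i$ is the determinant of a real symmetric pencil whose three matrices sum to a positive multiple of $I$. Each of these matrices is positive semidefinite, because $f_i(e_j+t\mathbf 1)>0$ for $t>0$ and every basis vector $e_j$.

Add $\varepsilon I$ to each matrix and $\varepsilon$ to each entry of each $L_i$. This does not decrease the capacities of $p$. So by continuity we may assume that the pencils, the entries of $L_i$ and the coefficients of $q$ are all positive.

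Suppose that $p(x)=\pi(x)\det A(Lx)$, where the pencil $A$ has size $d\ge2$ and $\pi$ is the product of the other factors. For every form $f$ of degree $d$ in three variables,
$$\langle\pi\cdot(f\circ L),\,q\rangle=\langle f,g\rangle,\qquad\text{where}\qquad g(y)=\big(\pi(\partial)q\big)(L^Ty).$$
The polynomial $g$ lies in $\mathcal H(3,d)$ and has positive coefficients. By Lemma 3.1, we can replace $\det A$ by $\ell\det B$ without increasing $\langle p,q\rangle$ and without decreasing $\operatorname{Cap}_\beta(p)$.

After finitely many such steps, $p(x)=\prod_{i=1}^n(a_i\cdot x)$ with all $a_i>0$. Now $\langle p,q\rangle$ is the coefficient of $t_1\cdots t_n$ in $F(t)=q(\sum_it_ia_i)$.

Given $t>0$, put $y=\sum_it_ia_i$ and $x=\beta/y$. Then $\sum_it_i(a_i\cdot x)=n$, so the arithmetic-geometric mean inequality gives
$$1\ \ge\ t_1\cdots t_n\,p(x)\ \ge\ t_1\cdots t_n\operatorname{Cap}_\beta(p)\,\beta^\beta/y^\beta.$$
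Hence
$$F(t)\ge\operatorname{Cap}_\beta(q)\,y^\beta\ge\beta^\beta\operatorname{Cap}_\beta(p)\operatorname{Cap}_\beta(q)\,t_1\cdots t_n,$$
and Theorem 2.1(b) yields (1.2.2). $\square$

## 4. Proof of Theorem 1.5 and Theorem 1.3

In this section $P,Q$ is a balanced pair with mean $\alpha$. We write $W$ and $R$ for $W(P,Q)$ and $R(P,Q)$. We denote the corresponding random vectors by $X$ and $Y$, and we put $K=K_P+K_Q$.

**(4.1) Leaving variables free.** For $T\subset\{1,\dots,m\}$, let $\omega(\kappa)=\prod_{k\in T}\kappa_k!/\alpha_k^{\kappa_k}$. In the variables $x_k,y_k$ with $k\notin T$, define
$$F_T(x,y)=\sum_{\kappa,\kappa':\ \kappa_k=\kappa'_k\text{ for }k\in T}\omega(\kappa)P_\kappa Q_{\kappa'}\prod_{k\notin T}x_k^{\kappa_k}y_k^{\kappa'_k}.$$
For fixed $x,y>0$, this is the inner product of the stable polynomials $P(x,z)$ and $Q(y,z/\alpha)$ in the variables $z_k$, $k\in T$. Theorem 2.1(c) and Lemma 2.4(a) give
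$$F_T(x,y)\ \ge\ e^{-\alpha(T)}\prod_{k\notin T}(x_ky_k)^{\alpha_k}.\tag{4.1.1}$$

For each free variable we use a pointwise estimate instead. For $a>0$ and any integer $j\ge0$, Fourier inversion gives
$$\frac{e^{-a}a^j}{j!}\le\frac1{2\pi}\int_{-\pi}^\pi e^{-a(1-\cos\theta)}\,d\theta\le\sqrt{\frac\pi{8a}}.$$
Equivalently,
$$\frac{j!}{a^j}\ge\sqrt{\frac{8a}\pi}\;e^{-a}.\tag{4.1.2}$$

**(4.2) Proof of Theorem 1.5.** We may assume that $\alpha_1\ge n/m$. Take $T=\{2,\dots,m\}$. By homogeneity, only the terms with $\kappa=\kappa'$ occur in $F_T$. So (4.1.1) and (4.1.2) give
$$W\ge\sqrt{8\alpha_1/\pi}\;e^{-\alpha_1}F_T(1,1)\ge\sqrt{8\alpha_1/\pi}\;e^{-n}.$$
Since $n!\le e\sqrt n\,(n/e)^n$, we obtain
$$R\ge\frac1{2\sqrt m}.\tag{4.2.1}$$
Lemma 2.6 completes the proof. $\square$

With two free variables, we gain more whenever some partial sum of coordinates has small variance.

**(4.3) Lemma.** *Let $n\ge2$, and let $S$ be a set of indices with $1\in S$ and $2\notin S$. Put $V=\operatorname{Var}X(S)+\operatorname{Var}Y(S)$. Then*
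$$R\ \ge\ c\,\sqrt{\frac{\alpha_1\alpha_2}{n\,(V+m\ln n)}}.$$

*Proof.* Take $T=\{3,\dots,m\}$, and consider the Laurent polynomial
$$\Phi(w)=e^{\alpha(T)}F_T\big((w,1),(1/w,1)\big).$$
By homogeneity, its constant term $\Phi_0$ collects exactly the terms with $\kappa=\kappa'$. By (4.1.2) and Stirling's formula,
$$R\ge c\sqrt{\alpha_1\alpha_2/n}\;\Phi_0.\tag{4.3.1}$$

We claim that all roots of $\Phi$ are real. The polynomial $P(x)Q(-y)$ is stable. By Theorem 2.1(a), the operators $1-\varepsilon\,\partial_{x_k}\partial_{y_k}$ with $\varepsilon>0$ preserve stability, and hence so does $\exp\{-\partial_{x_k}\partial_{y_k}/\alpha_k\}$. Applying the latter for all $k\in T$ and setting $x_k=y_k=0$ for $k\in T$, we find that $F_T(x,-y)$ is stable. Since $w$ and $-1/w$ lie in the upper half-plane simultaneously, the claim follows.

Let $\phi(s)=\ln\Phi(e^s)$. By (4.1.1), $\phi\ge0$ everywhere. Next we bound $\phi$ from above for $|s|\le1$.

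We have $j!\le e\sqrt n\,(j/e)^j$ for $0\le j\le n$, and $(a/j)^j\le e^{a-j}$. With Lemma 2.4(a), this gives
$$\omega(\kappa)P_\kappa\le(e\sqrt n)^{m-2}e^{-\alpha(T)},$$
and the same bound holds for $Q$. The term of $e^{-\alpha(T)}\Phi(e^s)$ indexed by $(\kappa,\kappa')$ is
$$\omega(\kappa)\cdot P_\kappa e^{s(\kappa(S)-\alpha(S))}\cdot Q_{\kappa'}e^{-s(\kappa'(S)-\alpha(S))}.$$
We bound the product of the last two factors by half the sum of their squares. Each $\kappa$ is paired with at most $n+1$ vectors $\kappa'$, and conversely. So Lemma 2.2(a) gives
$$\Phi(e^s)\le(n+1)(e\sqrt n)^{m-2}e^{5V}.$$
That is, $\phi\le U$ on $[-1,1]$, where $U=C(V+m\ln n)$.

The convex function $\phi$ attains its minimum at some $s_0$, because both positive and negative powers of $w$ occur in $\Phi$. By symmetry, we may assume that $s_0\ge0$. Then $\phi(s_0-1)\le U$: either $s_0-1\in[-1,0]$, or $\phi$ decreases between $0$ and $s_0-1$.

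The function $\Phi(we^{s_0})/\Phi(e^{s_0})$ generates a Bernoulli sum with mean 0 and variance $\sigma^2=\phi''(s_0)$. By Lemma 2.2(a),
$$U\ \ge\ \phi(s_0-1)-\phi(s_0)\ \ge\ \sigma^2\int_0^1(1-t)e^{-t}\,dt\ =\ \sigma^2/e.$$
By Lemma 2.2(b),
$$\Phi_0\ge\frac{\Phi(e^{s_0})}{6+6\sigma}\ge\frac1{6+6\sqrt{eU}}.$$
Together with (4.3.1), this proves the lemma. $\square$

Let $H\subset\mathbb R^m$ be the orthogonal complement of $\sqrt\alpha$. We define symmetric operators on $H$, and a number $\tau$, by
$$A=I-D^{-1/2}K_PD^{-1/2},\qquad B=I-D^{-1/2}K_QD^{-1/2},\qquad\tau=\operatorname{tr}AB.$$
By Lemma 2.4(b), $0\preceq A,B\preceq I$. Let $s_1,\dots,s_{m-1}\in[0,1]$ be the singular values of $A^{1/2}B^{1/2}$. The eigenvalues of $AB$ are $s_i^2$, so $\tau=\sum_is_i^2$.

**(4.4) Lemma.** *There is an absolute constant $0<c_1\le1$ such that $R\ge1$ whenever $n\ge2$ and $\tau\le c_1/m^3$.*

*Proof.* Let $g$ be a standard complex Gaussian vector in $\mathbb C^m$. Then
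$$W=\mathbf E\,P(D^{-1/2}g)\,\overline{Q(D^{-1/2}g)}.$$
Write $D^{-1/2}g=g_0\mathbf 1+D^{-1/2}\eta$. Here $g_0$ is a complex Gaussian of variance $1/n$, and $\eta$ is an independent standard complex Gaussian vector in the complexification of $H$. Expand
$$P(t\mathbf 1+D^{-1/2}\eta)=\sum_{j=0}^nt^{n-j}P_j(\eta),$$
and similarly for $Q$. Integrating over $g_0$, we get
$$R=\sum_{j=0}^nr_j,\qquad\text{where}\qquad r_j=\frac{n^j(n-j)!}{n!}\,\mathbf E\,P_j(\eta)\overline{Q_j(\eta)}.$$
We have $P_0=1$, $P_1=0$ and $P_2=-\eta^TA\eta/2$, and likewise for $Q$. Hence
$$r_0=1,\qquad r_1=0,\qquad r_2=\frac n{n-1}\cdot\frac\tau2.$$

Now let $j\ge3$. By Lemma 2.4(b),
$$|P(t\mathbf 1+D^{-1/2}\eta)|^2\le\big(|t|^2+A[\eta]/n\big)^n.$$
Cauchy's estimate on the circle $|t|^2=A[\eta](n-j)/(nj)$, or its limit if this radius is zero, gives
$$|P_j(\eta)|^2\le b_j\,A[\eta]^j,\qquad\text{where}\qquad b_j=j^{-j}\Big(\frac n{n-j}\Big)^{n-j}.$$
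In particular, $P_j$ is bounded, hence constant, along complex lines parallel to $\ker A$. So $P_j(\eta)=\tilde P_j(A^{1/2}\eta)$ for a polynomial satisfying $|\tilde P_j(y)|^2\le b_j|y|^{2j}$, where $|y|$ is the Euclidean norm. The same holds for $Q_j$ with $B$ in place of $A$.

By Wick's formula, $\mathbf E\,\tilde P_j(y)\overline{\tilde Q_j(y')}$ depends only on the cross-covariance of the jointly circular Gaussian vectors $y$ and $y'$. In our case the cross-covariance is $A^{1/2}B^{1/2}=U_1\Sigma U_2^T$, with $U_1,U_2$ orthogonal and $\Sigma=\operatorname{diag}(s_i)$. We may therefore take $y=U_1\Sigma^{1/2}\eta$ and $y'=U_2\Sigma^{1/2}\eta$. This gives
$$\big|\mathbf E\,P_j\overline{Q_j}\big|\le b_j\,\mathbf E\Big(\sum_is_i|\eta_i|^2\Big)^j\le b_j\,j!\Big(\sum_is_i\Big)^j\le b_j\,j!\,(m\tau)^{j/2}.$$

By Lemma 2.2(b), applied to the binomial distribution with mean $j$,
$$\frac{n^j(n-j)!}{n!}\,b_j\,j!=\left[\binom nj\Big(\frac jn\Big)^j\Big(1-\frac jn\Big)^{n-j}\right]^{-1}\le6+6\sqrt j.$$
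So for $m\tau\le1/4$ we have $R\ge1+\tau/2-C(m\tau)^{3/2}$. This is at least 1 if $\tau\le c_1/m^3$ and $c_1$ is small enough. $\square$

**(4.5) Lemma.** *There are absolute constants $c_0,\gamma_0>0$ with the following property. Suppose that $m\ge2$, that $\alpha_k\ge n/\Lambda$ for all $k$, and that $n\ge\gamma_0\Lambda^{20}$. Then either $R\ge1$, or*
$$R\ \ge\ \Big(1-\frac{C\Lambda^6\ln^3n}{\sqrt n}\Big)\det(I-AB)^{-1/2}.$$

*Proof.* Note that $m\le\Lambda$. We first choose $c_0$ small and then $\gamma_0$ large. By Lemma 4.3, if
$$\operatorname{Var}X(S)+\operatorname{Var}Y(S)\le c_0n/\Lambda^2$$
for some non-empty proper subset $S$, then $R\ge1$. So we assume that the opposite inequality holds for all such $S$.

*Step 1: a lower bound for $K$.* By Lemma 2.4(c), $K[v]=\sum_{k<l}c_{kl}|v_k-v_l|^2$ with $c_{kl}\ge0$. Our assumption says that every cut has total weight at least $c_0n/\Lambda^2$.

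Sort the coordinates of a real vector $v$. Then $(v_k-v_l)^2$ is at least the sum of the squares of the consecutive gaps between $v_k$ and $v_l$. So $K[v]$ is at least $c_0n/\Lambda^2$ times the sum of the squares of all the gaps. Applying the Cauchy–Schwarz inequality, and treating real and imaginary parts separately, we get
$$K[z]\ge\delta\|z\|^2\quad\text{for all } z\in\mathbb C^m\text{ with } z_m=0,\qquad\text{where}\quad\delta=c_0n/\Lambda^3.\tag{4.5.1}$$
In particular, the matrix $K'$ obtained from $K$ by deleting the last row and column is positive definite.

*Step 2: an integral with a positive integrand.* For $a>0$ we have $j!/a^j=\int_{\mathbb R}a\exp\{(j+1)u-ae^u\}\,du$. Therefore
$$W=\Big(\prod_k\alpha_k\Big)\int_{\mathbb R^m}\exp\Big\{\sum_k(u_k-\alpha_ke^{u_k})\Big\}\Psi(u)\,du,\qquad\Psi(u)=\sum_\kappa P_\kappa Q_\kappa e^{\kappa\cdot u}.\tag{4.5.2}$$
Since $\Psi>0$, we get a lower bound by integrating only over the box
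$$\Pi=\{u:\ |u_k|\le\alpha_k^{-1/2}\ln n\ \text{ for all } k\}.$$

Put $\rho=\Lambda^2n^{-1/2}\ln n$. For $\gamma_0$ large, the quantities $n\rho^3$ and $n\rho/\delta$ are as small as we please.

For $u\in\mathbb R^m$, let $\xi$ solve $K\xi=K_Qu$ with $\xi_m=0$. This $\xi$ minimizes $K_P[\xi]+K_Q[u-\xi]$. The minimum is a quadratic form in $u$, which we denote by $N[u]$. Comparing with the value at $u/2$, we see that $0\preceq N\preceq D/2$.

By the Cauchy–Schwarz inequality,
$$K[\xi]=\xi^TK_Qu\le K[\xi]^{1/2}D[u]^{1/2}.$$
So for $u\in\Pi$ we have $K[\xi]\le m\ln^2n$. By (4.5.1), $\|\xi\|=O(\rho)$. Also, $\|u\|\le\rho$.

*Step 3: evaluation of $\Psi$.* Let $u\in\Pi$. By homogeneity,
$$\Psi(u)=\frac1{(2\pi)^{m-1}}\int_{[-\pi,\pi]^{m-1}}P(e^{\xi+i\theta})\,Q(e^{u-\xi-i\theta})\,d\theta,\qquad\text{where }\theta_m=0.$$

For $\|\theta\|\le\rho$, we expand the logarithms of both factors using Lemma 2.4(d). The terms linear in $\theta$ cancel by the choice of $\xi$, and the integrand equals
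$$\exp\Big\{\alpha\cdot u+\tfrac12N[u]-\tfrac12K[\theta]+O(n\rho^3)\Big\}.$$

For $\|\theta\|>\rho$, we apply Lemma 2.4(b) to the polynomials $P(e^\xi x)/P(e^\xi)$ and $Q(e^{u-\xi}x)/Q(e^{u-\xi})$. By Lemma 2.4(d), the sum $\tilde K$ of their covariance matrices satisfies
$$\tilde K[z]\ge K[z]-O(n\rho)\|z\|^2\ge\delta\|z\|^2/2\qquad\text{whenever } z_m=0.$$
Take $z=e^{i\theta}-\mathbf 1$, so that $\tilde K[z]=\tilde K[e^{i\theta}]$ and $\|z\|\ge2\rho/\pi$. The integrand is then at most
$$2\exp\Big\{\alpha\cdot u+\tfrac12N[u]-\delta\rho^2/\pi^2\Big\}$$
in absolute value. Here $\delta\rho^2\ge c_0m\ln^2n$.

Since $K'\preceq2nI$, the full Gaussian integral satisfies
$$J=\int_{\mathbb R^{m-1}}e^{-K[\theta]/2}\,d\theta=\frac{(2\pi)^{(m-1)/2}}{\sqrt{\det K'}}\ge n^{-m/2}.$$
Hence the region $\|\theta\|>\rho$ contributes a relative error of $O(1/n)$. The same is true for the part of $J$ over this region, which by (4.5.1) is at most $2^{m/2}e^{-\delta\rho^2/4}J$. We conclude that
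$$\Psi(u)=\big(1+O(n\rho^3)\big)\,\frac{\exp\{\alpha\cdot u+N[u]/2\}}{(2\pi)^{(m-1)/2}\sqrt{\det K'}}\qquad\text{for } u\in\Pi.\tag{4.5.3}$$

*Step 4: integration over $u$.* On $\Pi$ we have
$$\sum_k(u_k-\alpha_ke^{u_k})+\alpha\cdot u=-n-\tfrac12D[u]+O(n\rho^3).$$
Since $D-N\succeq D/2$, the Gaussian measure with precision matrix $D-N$ gives the complement of $\Pi$ mass at most $2me^{-(\ln n)^2/4}=O(1/n)$. So (4.5.2) and (4.5.3) yield
$$W\ \ge\ \big(1-O(n\rho^3)\big)\,\frac{\sqrt{2\pi}\,e^{-n}\prod_k\alpha_k}{\sqrt{\det(D-N)\det K'}}.\tag{4.5.4}$$

It remains to compute the determinants. Put $a=I-A$ and $b=I-B$ on $H$. The matrix $D^{-1/2}ND^{-1/2}$ vanishes on $\sqrt\alpha$ and acts on $H$ as $a(a+b)^{-1}b$. The matrix $D^{-1/2}KD^{-1/2}$ acts on $H$ as $a+b$, and its kernel is spanned by the unit vector $\sqrt{\alpha/n}$. Thus
$$\det(D-N)=\Big(\prod_k\alpha_k\Big)\det\big(I-a(a+b)^{-1}b\big),\qquad\det K'=\frac1n\Big(\prod_k\alpha_k\Big)\det(a+b).$$
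Moreover,
$$\det(a+b)\det\big(I-a(a+b)^{-1}b\big)=\det(a+b-ba)=\det(I-AB).$$
Substituting into (4.5.4), we obtain
$$W\ge\big(1-O(n\rho^3)\big)\sqrt{2\pi n}\,e^{-n}\det(I-AB)^{-1/2}.$$
Since $n\rho^3=\Lambda^6n^{-1/2}\ln^3n$, Stirling's formula completes the proof. $\square$

**(4.6) Proof of Theorem 1.3.** We may assume that $m\ge2$. We first show that
$$R\ge1\quad\text{if all }\alpha_k\ge n/\Lambda\ \text{ and }\ n\ge\gamma_1\Lambda^{20},\tag{4.6.1}$$
where $\gamma_1\ge\gamma_0$ is a large absolute constant.

If $\tau\le c_1/m^3$, this is Lemma 4.4. Otherwise,
$$\det(I-AB)^{-1/2}=\prod_i(1-s_i^2)^{-1/2}\ge1+\frac\tau2\ge1+\frac{c_1}{2\Lambda^3}.$$
On the other hand,
$$\frac{C\Lambda^6\ln^3n}{\sqrt n}\le\frac{C\ln^3n}{\Lambda^3\,n^{1/20}}\le\frac{c_1}{3\Lambda^3}$$
once $\gamma_1$ is large, because $n\ge\gamma_1$. Lemma 4.5 now gives (4.6.1).

For Part 2, let $P,Q$ and $\alpha$ be as in Lemma 2.6. There are two cases.

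- If $\alpha_k\ge\beta_k/2$ for all $k$, then (4.6.1) applies with $\Lambda=2n^{1/20}/\gamma'$, provided $\gamma'$ is large. So $R\ge1$.
- If $\alpha_k<\beta_k/2$ for some $k$, then (2.5.1) and (4.2.1) give
$$R\,e^{\psi(\beta_k,\alpha_k)}\ge\frac{e^{\gamma'n^{19/20}/6}}{2\sqrt m}\ge1,$$
since $m\le n$ and $\gamma'$ is large.

In both cases, Lemma 2.6 gives (1.2.2).

For Part 1, choose $\gamma\ge(2\gamma')^{20}$. If all $\beta_k\ge n/(2m)$, then all $\beta_k\ge\gamma'n^{19/20}$, so Part 2 gives (1.2.2) and hence (1.2.1). Otherwise, by (2.5.1),
$$\beta^\beta=\Big(\frac nm\Big)^n\exp\Big\{\sum_k\psi\Big(\beta_k,\frac nm\Big)\Big\}\ge\Big(\frac nm\Big)^ne^{n/(7m)}\ge2\sqrt m\,\Big(\frac nm\Big)^n$$
for $\gamma$ large, and (1.2.1) follows from Theorem 1.5. $\square$
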